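\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,right=2.9cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\dL}{d_{\mathrm L}}
\newcommand{\rk}{\operatorname{rank}}

\title[Uniform spectral approximation in sofic groups]{A short proof of uniform spectral approximation for random operators on sofic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

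\begin{abstract}
We give a short, self-contained proof of the L\"uck type approximation theorem of Donoso-Echenique, Pogorzelski and Schr\"odl-Baumann for ergodic random operators on sofic groups. The idea is to compare two finite-volume operators with each other. A single inequality then turns weak convergence into uniform convergence of the spectral distribution functions, with an explicit bound. Neither algebraic numbers nor a study of the atoms of the limit are needed. In a supplement, we extend the theorem from rational coefficients to finitely many arbitrary complex coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Background of results}
The integrated density of states (IDS) of a random operator on a Cayley graph is the distribution function of its expected spectral measure at the identity. One would like to recover it from the eigenvalues of finite matrices. Weak convergence comes down to counting closed walks. Uniform convergence in the energy is harder, because the IDS may have jumps, and eigenvalues could crowd near a jump without hitting it. See \cite{LV09} for uniform convergence in amenable geometries, and \cite{SS15} for weak convergence on sofic groups under independence assumptions.

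Beyond amenability, the control of jumps comes from arithmetic. L\"uck \cite{Luc94} treated the energy $0$ for operators with integer coefficients. Thom \cite{Tho08,Tho11} treated all energies, and Ab\'ert, Thom and Vir\'ag \cite{ATV} did so along Benjamini--Schramm convergent graph sequences. Jaikin-Zapirain \cite{Jai19} allowed complex coefficients in group rings of sofic groups. Recently, Donoso-Echenique, Pogorzelski and Schr\"odl-Baumann \cite{DPS} proved uniform convergence for random operators with rational coefficients, driven by any ergodic process that has a finite model in the sense of Austin \cite{Aus16}.

For integer coefficients, the proofs known to us share one pattern, whose shortest version seems to be \cite[Theorem~2.8]{Tho11}. One fixes an energy $\alpha$ and sorts the eigenvalues near $\alpha$ by their degree as algebraic integers. Those of small degree lie in a finite set, so they cannot approach $\alpha$. Those of large degree have small multiplicity, so they are controlled by a discriminant. This gives convergence of the mass at $\alpha$, and a further argument leads from atoms to uniform convergence. In \cite{DPS}, these two steps are quoted from \cite[Lemma~9]{ATV} and \cite[Lemma~6.3]{LV09}, and are joined by a diagonal argument over the atoms. We replace this whole chain by one inequality.

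\subsection{Description of results}
The following is the main theorem of \cite{DPS}, stated there as Theorem~36 and Corollary~37, and for Schr\"odinger operators as Theorem~C. The terminology is recalled in Section~\ref{sec:prelim}.

\medskip
{\bf Theorem A.} {\em Let $(V_n,\sigma_n,\mu_n)$ be a sofic model for an ergodic process $(G,\cX,\mu)$. Consider a continuous operator taking finitely many values in $\Q+i\Q$, with IDS $N$, and let $N_n^\rho$ be the eigenvalue counting functions of an induced approximation. Then there are Borel sets $A_n\subseteq\cX^{V_n}$ with $\mu_n(A_n)\to1$ such that
\[
\lim_{n\to\infty}\ \sup_{\rho\in A_n}\ \sup_{\beta\in\R}\left|\frac{N_n^\rho(\beta)}{|V_n|}-N(\beta)\right|=0.
\]
Moreover, the normalized multiplicity of each $\alpha\in\R$ converges in probability to the jump of $N$ at $\alpha$.}

\medskip
The proof is given in Theorem~\ref{thm:main}. It rests on the following statement, in which $F_X$ denotes the normalized eigenvalue counting function of a matrix $X$.

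\medskip
{\bf Proposition B.} {\em Let $R\ge1$, and let $X,Y$ be self-adjoint matrices of any two sizes, with entries in $\Z+i\Z$ and norm at most $R$. If their eigenvalue distributions have L\'evy distance less than $\varepsilon<1/2$, then
\[
\|F_X-F_Y\|_\infty\le\psi(\varepsilon):=\varepsilon+\left(\frac{\log(2R)}{\log\frac1{2\varepsilon}}\right)^{1/2}.
\]}

\medskip
The reason is simple. If $F_X(\beta)$ is much larger than $F_Y(\beta)$, then $X$ has many eigenvalues in $]\beta-\varepsilon,\beta]$ and $Y$ has many in $]\beta,\beta+\varepsilon]$. These intervals are \emph{disjoint}, so the integer matrix $X\otimes I-I\otimes Y$ has many small \emph{non-zero} eigenvalues. L\"uck's original estimate at the energy $0$ forbids this.

The closest earlier work is \cite{Tho11}. Differences of the roots of two integer polynomials appear there in Proposition~2.12 and Corollary~2.15, in a study of semicontinuity of the discriminant. The shape of $\psi$ is familiar from the regularity estimates \cite[Theorem~2.10]{Tho11} and \cite[Lemma~9]{ATV}. What is new, to our knowledge, is the use of two matrices on opposite sides of $\beta$, which makes multiplicities irrelevant. The passage to weak convergence is standard, and we include it with proofs.

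The case of arbitrary coefficients was left open in \cite{DPS}. Our comparison reduces it to a statement about small singular values, which we prove in a supplement.

\medskip
{\bf Theorem C.} {\em Theorem A holds for all continuous operators taking finitely many values in $\C$.}

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains the definitions. We prove weak convergence in Section~\ref{sec:weak}, and Proposition~B and Theorem~A in Section~\ref{sec:luck}. The supplementary Section~\ref{sec:supp} proves Theorem~C and is not needed for Theorem~A. Only textbook facts are used without proof.

\section{Preliminaries}\label{sec:prelim}

We recall the setting of \cite{DPS} and fix notation.

\subsection{Processes and sofic models}
Let $G$ be a group with a finite symmetric generating set $S$, and let $B_r$ be the ball of radius $r$ about the identity $e$ in the word metric. Let $\cX$ be a compact metric space. The group acts on $\cX^G$ by $(g.\omega)(x)=\omega(xg)$. An \emph{ergodic process} $(G,\cX,\mu)$ is given by an invariant ergodic Borel probability measure $\mu$ on $\cX^G$. We write $\mu(f)=\int f\,d\mu$.

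Given finite sets $V_n$, we say that a statement holds for \emph{most} $v\in V_n$ if the proportion of such $v$ tends to $1$. Maps $\sigma_n\colon G\to\operatorname{Sym}(V_n)$ form a \emph{sofic approximation} if, for any fixed $g,h\in G$, most $v$ satisfy $\sigma_n^g\sigma_n^hv=\sigma_n^{gh}v$, and also $\sigma_n^gv\ne v$ when $g\neq e$. For $\rho\in\cX^{V_n}$ and $f\in C(\cX^G)$, put
\[
\Pi_v\rho=\big(\rho(\sigma_n^gv)\big)_{g\in G},\qquad P_\rho(f)=\frac1{|V_n|}\sum_{v\in V_n}f(\Pi_v\rho).
\]

\begin{defn}[Sofic model]
A sofic approximation together with Borel probability measures $\mu_n$ on $\cX^{V_n}$ is a \emph{sofic model} for $(G,\cX,\mu)$ if, for each $f\in C(\cX^G)$ and $\varepsilon>0$, most $v$ satisfy $\big|\int f(\Pi_v\rho)\,d\mu_n(\rho)-\mu(f)\big|<\varepsilon$.
\end{defn}

Averaging over $v$ gives
\begin{equation}\label{eq:mean}
\lim_{n\to\infty}\int P_\rho(f)\,d\mu_n(\rho)=\mu(f),\qquad f\in C(\cX^G).
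\end{equation}
Call $h\in C(\cX^G)$ \emph{local} if it depends on finitely many coordinates. Local functions are dense in $C(\cX^G)$, hence in $L^2(\mu)$. The $x$-coordinates of $g.\Pi_v\rho$ and $\Pi_{\sigma_n^gv}\rho$ are $\rho(\sigma_n^{xg}v)$ and $\rho(\sigma_n^x\sigma_n^gv)$. So for local $h$ and fixed $g$, most $v$ satisfy
\begin{equation}\label{eq:shift}
h(g.\Pi_v\rho)=h(\Pi_{\sigma_n^gv}\rho)\quad\text{for all }\rho.
\end{equation}

\subsection{Operators}
We write $H(x,y)=\langle\delta_x,H\delta_y\rangle$ for the coefficients of an operator $H$.

\begin{defn}[Continuous operator]
A \emph{continuous operator} with parameter $M\in\N$ is a family $\{H^\omega\}_{\omega\in\cX^G}$ of self-adjoint operators on $\ell^2(G)$ whose coefficients $H^\omega(x,y)$ are continuous in $\omega$, vanish unless $yx^{-1}\in B_M$, and satisfy $H^\omega(xg,yg)=H^{g.\omega}(x,y)$.
\end{defn}

With $h_g(\omega)=H^\omega(e,g)$, we thus have
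\begin{equation}\label{eq:H}
(H^\omega u)(x)=\sum_{g\in B_M}h_g(x.\omega)\,u(gx).
\end{equation}
We always assume that the coefficients take finitely many values. By compactness, this is automatic if they lie in $\Z+i\Z$. Each $h_g$ is then locally constant on the compact space $\cX^G$, and hence local.

Make $V_n$ into an $S$-labeled graph of degree at most $2|S|$ by joining $v$ and $\sigma_n^sv$ for $s\in S$. A vertex is \emph{$r$-good} if its rooted labeled $r$-ball is isomorphic to $B_r$.

\begin{defn}[Induced approximation]
An \emph{induced approximation} for $\{H^\omega\}$ consists of self-adjoint operators $H_n^\rho$ on $\ell^2(V_n)$, Borel in $\rho\in\cX^{V_n}$, with the following properties. Their coefficients vanish at graph distance greater than $M$, and every non-zero coefficient is a value of $\{H^\omega\}$. At $4M$-good vertices $v$, one has $H_n^\rho(v,\sigma_n^gv)=h_g(\Pi_v\rho)$ for $g\in B_M$.
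\end{defn}

Most $v$ are $4M$-good and have their $M$-ball parametrized bijectively by $B_M\ni g\mapsto\sigma_n^gv$. We therefore obtain the following two properties, which are all that we use.
\begin{itemize}
\item[(I1)] The $H_n^\rho$ are self-adjoint and Borel in $\rho$. Their entries lie in a finite set $\Lambda$, and each row has at most $D$ non-zero entries, with $\Lambda$ and $D$ independent of $n$ and $\rho$.
\item[(I2)] Most $v$ satisfy $(H_n^\rho u)(v)=\sum_{g\in B_M}h_g(\Pi_v\rho)\,u(\sigma_n^gv)$ for all $\rho$ and $u$.
\end{itemize}
By \eqref{eq:H} and (I1), there is $R\ge1$ bounding the norms of all $H^\omega$ and $H_n^\rho$.

\subsection{Spectral measures}
For a probability measure $\nu$ on $\R$, let $F_\nu(\beta)=\nu(]-\infty,\beta])$. The \emph{L\'evy distance} $\dL(\nu,\nu')$ is the infimum of all $\varepsilon>0$ such that
\[
F_\nu(\beta)\le F_{\nu'}(\beta+\varepsilon)+\varepsilon\quad\text{and}\quad F_{\nu'}(\beta)\le F_\nu(\beta+\varepsilon)+\varepsilon\qquad\text{for all }\beta\in\R.
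\]
It metrizes weak convergence. For a self-adjoint matrix $X$, let $\vartheta_X$ be the uniform distribution on its eigenvalues, counted with multiplicity, and let $F_X=F_{\vartheta_X}$. For $X=H_n^\rho$ we write $\vartheta_n^\rho$ and $F_n^\rho=N_n^\rho/|V_n|$. The \emph{density of states measure} $N'$ and the \emph{IDS} $N$ are given by
\[
N'(B)=\int\langle\delta_e,1_B(H^\omega)\delta_e\rangle\,d\mu(\omega),\qquad N=F_{N'}.
\]

\section{Empirical convergence and weak spectral convergence}\label{sec:weak}

From now on we fix an ergodic process, a sofic model, a continuous operator taking finitely many values, and an induced approximation. The first lemma is due to Austin \cite[Corollary~5.7]{Aus16}. We prove it by F.~Riesz's argument for the mean ergodic theorem.

\begin{lem}\label{lem:ergodic}
For every $f\in C(\cX^G)$, we have $\int|P_\rho(f)-\mu(f)|\,d\mu_n(\rho)\to0$.
\end{lem}

\begin{proof}
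Let $\mathcal C$ be the span of the functions $\omega\mapsto h(g.\omega)-h(\omega)$, with $h$ local and $g\in G$. Since $\sigma_n^g$ permutes $V_n$, \eqref{eq:shift} gives $\sup_\rho|P_\rho(c)|\to0$ for each $c\in\mathcal C$. A function in $L^2(\mu)$ that is orthogonal to $\mathcal C$ is invariant, hence constant by ergodicity. Thus $f-\mu(f)$ lies in the $L^2$-closure of $\mathcal C$. Given $\varepsilon>0$, write $f-\mu(f)=c+r$ with $c\in\mathcal C$ and $\mu(|r|)<\varepsilon$. Then $r$ is continuous, and \eqref{eq:mean} gives
\[
\limsup_{n\to\infty}\int|P_\rho(f)-\mu(f)|\,d\mu_n(\rho)\le\lim_{n\to\infty}\int P_\rho(|r|)\,d\mu_n(\rho)<\varepsilon.\qedhere
\]
\end{proof}

\begin{prop}[Weak convergence]\label{prop:weak}
There are positive numbers $\varepsilon_n\to0$ such that the Borel sets $A_n=\{\rho:\dL(\vartheta_n^\rho,N')<\varepsilon_n\}$ satisfy $\mu_n(A_n)\to1$.
\end{prop}

\begin{proof}
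Fix $k\ge1$. Given $g_1,\dots,g_k\in B_M$, put $x_0=e$ and $x_i=g_ix_{i-1}$. Since each $\sigma_n^x$ is a permutation, for most $v$ the identity in (I2) holds at all vertices $\sigma_n^xv$ with $x\in B_{kM}$. Iterating it and using \eqref{eq:shift}, we find that most $v$ satisfy, for all $\rho$ and $u$,
\[
\big((H_n^\rho)^ku\big)(v)=\sum_{g_1,\dots,g_k\in B_M}\Big(\prod_{i=1}^kh_{g_i}(x_{i-1}.\Pi_v\rho)\Big)\,u(\sigma_n^{x_k}v).
\]
Take $u=\delta_v$. For most $v$, exactly the terms with $x_k=e$ remain. By \eqref{eq:H}, they add up to $f_k(\Pi_v\rho)$, where $f_k(\omega)=(H^\omega)^k(e,e)$ is continuous. Every exceptional vertex contributes an error of at most $2R^k$ to the trace, so
\[
\sup_\rho\Big|\int s^k\,d\vartheta_n^\rho(s)-P_\rho(f_k)\Big|\to0.
\]
As $\mu(f_k)=\int s^k\,dN'(s)$, Lemma~\ref{lem:ergodic} shows that each moment of $\vartheta_n^\rho$ converges in probability to that of $N'$. By the Weierstrass theorem, the moments generate the weak topology on probability measures on $[-R,R]$. Hence $\dL(\vartheta_n^\rho,N')\to0$ in probability, and it suffices to let $\varepsilon_n$ tend to $0$ slowly enough.
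\end{proof}

\section{The L\"uck type approximation theorem}\label{sec:luck}

We now pass from weak to uniform convergence. For a square matrix $T$, let $\kappa_\varepsilon(T)$ be the proportion of its singular values that lie in $]0,\varepsilon]$. The only arithmetic input is L\"uck's estimate from \cite{Luc94}.

\begin{lem}\label{lem:luck}
Let $0<\varepsilon<1\le L$. If $T$ has entries in $\Z+i\Z$ and $\|T\|\le L$, then $\kappa_\varepsilon(T)\le\log L/\log(1/\varepsilon)$.
\end{lem}

\begin{proof}
Up to sign, the product of the non-zero eigenvalues of $T^*T$ is a coefficient of its characteristic polynomial. It is therefore a positive integer. If $T$ has size $d$, this gives $1\le\varepsilon^{2d\kappa_\varepsilon(T)}L^{2d}$.
\end{proof}

\begin{lem}[Comparison]\label{lem:compare}
If $X$ and $Y$ are self-adjoint matrices with $\dL(\vartheta_X,\vartheta_Y)<\varepsilon$, then
\[
\|F_X-F_Y\|_\infty\le\varepsilon+\kappa_{2\varepsilon}(X\otimes I-I\otimes Y)^{1/2}.
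\]
\end{lem}

\begin{proof}
By symmetry, it suffices to bound $a=F_X(\beta)-F_Y(\beta)-\varepsilon$ when this number is positive. The hypothesis gives $F_X(\beta-\varepsilon)\le F_Y(\beta)+\varepsilon$ and $F_Y(\beta+\varepsilon)\ge F_X(\beta)-\varepsilon$, that is,
\[
\vartheta_X\big(]\beta-\varepsilon,\beta]\big)\ge a\qquad\text{and}\qquad\vartheta_Y\big(]\beta,\beta+\varepsilon]\big)\ge a.
\]
The eigenvalues of the self-adjoint matrix $X\otimes I-I\otimes Y$ are the differences $x_i-y_j$ of the eigenvalues of $X$ and $Y$. So a proportion of at least $a^2$ of them lies in $]-2\varepsilon,0[$.
\end{proof}

Proposition~B follows by applying Lemma~\ref{lem:luck} to $X\otimes I-I\otimes Y$ with $L=2R$.

\begin{thm}[Uniform convergence of the IDS]\label{thm:main}
Let $(V_n,\sigma_n,\mu_n)$ be a sofic model for an ergodic process $(G,\cX,\mu)$. Let $\{H^\omega\}$ be a continuous operator with coefficients in $\Z+i\Z$, or with finitely many values in $\Q+i\Q$. For every induced approximation, there are Borel sets $A_n\subseteq\cX^{V_n}$ with $\mu_n(A_n)\to1$ and
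\begin{equation}\label{eq:unif}
\lim_{n\to\infty}\sup_{\rho\in A_n}\|F_n^\rho-N\|_\infty=0.
\end{equation}
Moreover, for all $\alpha\in\R$ and $\varepsilon>0$,
\begin{equation}\label{eq:atoms}
\lim_{n\to\infty}\mu_n\big(\{\rho:|\vartheta_n^\rho(\{\alpha\})-N'(\{\alpha\})|<\varepsilon\}\big)=1.
\end{equation}
\end{thm}

\begin{proof}
Multiplying all operators by a common denominator only rescales the energy, so we may assume that $\Lambda\subseteq\Z+i\Z$. Take $\varepsilon_n$ and $A_n$ from Proposition~\ref{prop:weak}, and pick $\rho_m\in A_m$ for all large $m$. Then $\vartheta_m^{\rho_m}\to N'$ weakly.

Fix $n$ with $\varepsilon_n<1/2$, and let $\rho\in A_n$. For large $m$ we have $\dL(\vartheta_n^\rho,\vartheta_m^{\rho_m})<\varepsilon_n$, so Proposition~B gives $\|F_n^\rho-F_m^{\rho_m}\|_\infty\le\psi(\varepsilon_n)$. Letting $m\to\infty$, we obtain
\[
|F_n^\rho(\beta)-N(\beta)|\le\psi(\varepsilon_n)
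\]
at every continuity point $\beta$ of $N$, and then at every $\beta$ by right continuity. Since $\psi(\varepsilon_n)\to0$, this proves \eqref{eq:unif}. Finally, \eqref{eq:atoms} follows from $|\vartheta_n^\rho(\{\alpha\})-N'(\{\alpha\})|\le2\|F_n^\rho-N\|_\infty$.
\end{proof}

\begin{rem}
For finite $\cX$ and a potential $\phi\colon\cX\to\Q$, the Schr\"odinger operators $\Delta+\phi\circ\rho$ on $V_n$ satisfy (I1) and (I2) with $\Lambda\subseteq\Q$, whatever the degrees of the exceptional vertices. So the proof also covers \cite[Theorem~C]{DPS}.
\end{rem}

\section{Supplement: Arbitrary complex coefficients}\label{sec:supp}

Rationality entered only through Lemma~\ref{lem:luck}. We now prove a substitute without a rate. It is a finite-dimensional version of Jaikin-Zapirain's base change theorem \cite{Jai19}. The ideas of adjoining the coefficients one at a time, and of using the dimension of a centralizer (here, the kernel of $T$ below), go back to that paper. We use none of its results.

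Fix complex numbers $t_1=1,t_2,\dots,t_k$. For $l\le k$, let $\cM_l(L)$ be the set of square matrices $t_1Z_1+\dots+t_lZ_l$ of all sizes, where each $Z_i$ has entries in $\Z$ and norm at most $L$.

\begin{prop}\label{prop:complex}
For every $L\ge1$, we have $\sup_{X\in\cM_k(L)}\kappa_\varepsilon(X)\to0$ as $\varepsilon\to0$.
\end{prop}

\begin{proof}
We use the min-max principle: the number of singular values of a square matrix $X$ in $[0,\varepsilon]$ is the largest dimension of a subspace on which $\|Xu\|\le\varepsilon\|u\|$.

The case $k=1$ is Lemma~\ref{lem:luck}. Assume the claim for $k-1$ and all $L$, and suppose that it fails for $k$. Then there are $\delta>0$, $\varepsilon_n\to0$ and matrices $X_n=Y_n+t_kZ_n$, with $Y_n\in\cM_{k-1}(L)$ and $Z_n\in\cM_1(L)$, such that $\kappa_{\varepsilon_n}(X_n)\ge2\delta$. We write $d_n$ for the size of $X_n$.

\medskip
\emph{Step 1: Making the matrices invertible.} After enlarging $L$, we may assume that
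\begin{itemize}
\item $X_n=Y_n+\lambda Z_n$ with a fixed $\lambda\ne0$, where $Y_n\in\cM_{k-1}(L)$ and $Z_n\in\cM_1(L)$;
\item $X_n$ and $Y_n$ are invertible;
\item $\|X_nw\|\le\varepsilon_n\|w\|$ on a subspace $W_n$ of dimension at least $\delta d_n$.
\end{itemize}

To see this, first pass to an invertible submatrix of $X_n$ of size $\rk X_n$, and to the corresponding submatrices of $Y_n$ and $Z_n$. Taking a submatrix does not increase the $i$-th largest singular value, for any $i$. So the norm bounds and $\kappa_{\varepsilon_n}(X_n)\ge2\delta$ persist.

Now $\det(Y_n+xZ_n)$ is a non-zero polynomial of degree at most $d_n$, and it vanishes at $x$ to order at least $\dim\ker(Y_n+xZ_n)$. Fix a finite set of at least $1/\delta$ integers different from $t_k$. For each $n$, some $j$ in this set has $s_n:=\dim\ker(Y_n+jZ_n)\le\delta d_n$. Pass to a subsequence with constant $j$, replace $Y_n$ by $Y_n+jZ_n$, and put $\lambda=t_k-j$.

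Finally, permute the rows and columns of all three matrices so that the upper left block of $Y_n$ of size $d_n-s_n$ is invertible. Add numbers $a_1,\dots,a_{s_n}\in\{1,2\}$ to the last $s_n$ diagonal entries of both $X_n$ and $Y_n$. The Schur complement of the block changes from $0$ to $\operatorname{diag}(a_i)$, so $Y_n$ becomes invertible. The determinant of $X_n$ is a non-zero polynomial of degree at most one in each $a_i$, so some choice keeps $X_n$ invertible. As $X_n$ is unchanged on a subspace of codimension $s_n\le\delta d_n$, the space $W_n$ exists.

\medskip
\emph{Step 2: Eliminating $\lambda$.} Put $E_n=Y_n^{-1}X_n$ and
\[
T=T_{n,m}=Z_n\otimes Y_m-Y_n\otimes Z_m\in\cM_{k-1}(2L^2).
\]
Then
\begin{equation}\label{eq:T}
\lambda T=X_n\otimes Y_m-Y_n\otimes X_m=(Y_n\otimes Y_m)(E_n\otimes I-I\otimes E_m).
\end{equation}
We write $C$ for constants independent of $n$ and $m$. The first equality gives
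\begin{equation}\label{eq:small}
\|Tw\|\le C(\varepsilon_n+\varepsilon_m)\|w\|,\qquad w\in W_n\otimes W_m.
\end{equation}
To obtain small \emph{non-zero} singular values of $T$, we must separate $W_n\otimes W_m$ from most of $\ker T$.

\medskip
\emph{Step 3: Locating the kernel.} Let $\eta=\delta^2/4$, let $\mathcal P=\{p\in\C[x]:p(0)=1\}$, and set
\[
\gamma=\sup_{p\in\mathcal P}\ \limsup_{n\to\infty}\frac{\dim\ker p(E_n)}{d_n}.
\]
Choose $p\in\mathcal P$ and pass to a subsequence so that $\dim\ker p(E_n)\ge(\gamma-\eta)d_n$ for all $n$.

Fix $m$. Since $E_m$ is invertible, the Cayley--Hamilton theorem gives $q\in\mathcal P$ with $q(E_m)=0$. By \eqref{eq:T}, the commuting operators $E_n\otimes I$ and $I\otimes E_m$ agree on $\ker T$, so $q(E_n)\otimes I$ vanishes there. Hence, for all $n$ large enough in terms of $m$,
\begin{equation}\label{eq:ker}
\ker T\subseteq\ker\big((pq)(E_n)\big)\otimes\C^{d_m}\qquad\text{and}\qquad\dim\ker\big((pq)(E_n)\big)\le(\gamma+\eta)d_n.
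\end{equation}

\medskip
\emph{Step 4: Separation.} Choose $\theta>0$ with $(\deg p)^2\theta\le\eta$. By the induction hypothesis, there is $c>0$ such that each $Y_n$ has at most $\theta d_n$ singular values below $c$. Inverting only the other singular values gives matrices $Y_n'$ with $\|Y_n'\|\le1/c$ and $\rk(Y_n'-Y_n^{-1})\le\theta d_n$. Put $Q_n=p(Y_n'X_n)$. Then
\[
\|Q_n\|\le C,\qquad\rk\big(Q_n-p(E_n)\big)\le\eta d_n,\qquad\|Q_nw-w\|\le C\varepsilon_n\|w\|\quad\text{for }w\in W_n.
\]
The second bound holds because the $i$-th powers of $Y_n'X_n$ and $E_n$ differ by rank at most $i\theta d_n$. The third holds because $p(0)=1$.

The space $U_n=\ker p(E_n)\cap\ker Q_n$ lies in $\ker((pq)(E_n))$ and has dimension at least $(\gamma-2\eta)d_n$. By \eqref{eq:ker}, the space $K=\ker T\cap(U_n\otimes\C^{d_m})$ thus has codimension at most $3\eta d_nd_m$ in $\ker T$. For large $n$, all $z\in K$ and all $w\in W_n\otimes W_m$, we have
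\[
\|w\|\le2\|(Q_n\otimes I)w\|=2\|(Q_n\otimes I)(z+w)\|\le C\|z+w\|.
\]
So the sum $K+(W_n\otimes W_m)$ is direct, and by \eqref{eq:small} the norm of $T$ on it is at most $C(\varepsilon_n+\varepsilon_m)$. Its dimension exceeds $\dim\ker T$ by at least $(\delta^2-3\eta)d_nd_m=\eta d_nd_m$. Therefore
\[
\kappa_{C(\varepsilon_n+\varepsilon_m)}(T_{n,m})\ge\eta
\]
for every $m$ and all $n$ large enough in terms of $m$. Taking $m$ large contradicts the induction hypothesis for $\cM_{k-1}(2L^2)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $t_2,\dots,t_k$ list the non-zero elements of $\Lambda$. By (I1), $H_n^\rho=\sum_{i\ge2}t_iZ_i$, where each $Z_i$ has entries in $\{0,1\}$ and at most $D$ ones in every row and column. Thus $\|Z_i\|\le D$, and all matrices $H_n^\rho\otimes I-I\otimes H_m^{\rho'}$ lie in $\cM_k(2D)$. By Lemma~\ref{lem:compare}, the conclusion of Proposition~B holds for $H_n^\rho$ and $H_m^{\rho'}$ with $\psi(\varepsilon)$ replaced by
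\[
\varepsilon+\sup_{T\in\cM_k(2D)}\kappa_{2\varepsilon}(T)^{1/2}.
\]
This tends to $0$ with $\varepsilon$ by Proposition~\ref{prop:complex}. The proof of Theorem~\ref{thm:main} now applies, with the initial rescaling omitted.
\end{proof}

\end{document}
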